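# Optimal depth and width for non-linear classification in locally connected quantum neural networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum neural networks process data with linear maps, so any non-linear decision they make must arise collectively. Simulations indicate that this happens in wide networks of local, translation-invariant perceptrons, but give no guarantee on accuracy or size. Here we determine the resources that such networks need. Nearest-neighbor qubit perceptrons, chosen layer by layer, can decide whether the input magnetization lies above or below a threshold, with margin $\Delta$ and error $\epsilon$. This takes at most $\log_2\log_2(1/\Delta)+\log_2\log_2(1/\epsilon)+12$ layers and a width of $\Delta^{-2}\epsilon^{-1}$ times logarithmic factors. We prove that the depth is optimal up to a factor of two and an additive constant, and that at this depth the width is optimal up to the logarithms. Classical stochastic perceptrons on the same lattice need exponentially more layers as $\Delta\to0$. The construction extends to any finite set of thresholds.

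**Introduction.—** Dissipative quantum neural networks pass a state through successive layers of qubits [1]. Boneberg, Carollo and Lesanovsky proposed that wide networks of this kind acquire a non-linear response through metastability [2]. Their simulations of an Ising-type perceptron show a bimodal distribution of output magnetizations, with a background of unclassified inputs. Ref. [3] develops the training of such networks. These numerical studies leave open whether the architecture can classify to arbitrary accuracy, and how large it must be to do so.

Related approaches use other resources. Quantum cellular automata have been designed for majority voting on bit strings [4,5]. A probe qubit that collides with many copies of the input can serve as a steady-state classifier [6], and it is a universal approximator if every collision has its own gate [7].

The closest rigorous results concern automata that read a biased coin. Hellman and Cover showed that a classical automaton needs of order $1/\Delta$ states to resolve a bias $\Delta$ [8]. Aaronson and Drucker found that one qubit, used as an analog counter, distinguishes two *prescribed* biases with constant advantage, however close they are [9]. They also showed that the acceptance probability is rational in the bias, and Kindler and O'Donnell proved continuity of the time-averaged response [10]. A classifier must do more, since it has to treat *every* input outside the margin correctly and with small error.

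We solve this problem on the lattice and with the gate family of Ref. [2]. One restriction of that work is relaxed. Our perceptrons are translation invariant within a layer but differ between layers, as in Ref. [1]. Our lower bounds hold with or without this freedom.

**Network architecture and link to cascaded open systems.—** The network has $L+1$ layers of $W$ qubits. The first holds the input $\rho^{\otimes W}$, and the others start in $|0\rangle$. Adjacent layers are coupled by a sweep of the gates [2]

$$G_k=\mathrm{SWAP}_k\;e^{-i\sqrt{\delta t}\,(J_k\otimes\sigma_k^++\mathrm{h.c.})}\;e^{-i\delta t\,H_k\otimes 1}.\tag{1}$$

Here $H_k$ and $J_k$ act on sites $k-1,k$ of the old layer, and $\sigma_k^+=|1\rangle\langle0|$ acts on the new one. These gates realize every two-qubit channel with two Kraus operators (Supplemental Material, Sec. I).

Consecutive gates share a qubit, which we call the *carry*. At each step a perceptron combines the carry with one incoming qubit, emits one qubit, and hands on a new carry. The network is therefore a cascade of $L$ open qubits, each driven by the emission of the previous one [11].

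Let $m=\frac12\mathrm{Tr}(\rho\sigma^z)$, with $\sigma^z|0\rangle=|0\rangle$, and let $m_{\rm out}=\frac1{2W}\sum_k\langle\sigma_k^z\rangle$ in the last layer. The network *classifies* with threshold $m_*\in(-\frac12,\frac12)$, margin $\Delta$ and error $\epsilon$ if

$$\left|m_{\rm out}-\tfrac12\,\mathrm{sgn}(m-m_*)\right|\le\epsilon\quad\text{whenever } |m-m_*|\ge\Delta.\tag{2}$$

The left side is the expected fraction of output qubits with the wrong label. Throughout, $0<\Delta\le1/8$, $0<\epsilon\le10^{-3}$, and

$$D=\log_2\log_2(1/\Delta)+\log_2\log_2(1/\epsilon).$$

**Classification results.—** Our main result is a construction.

**Theorem 1.** *There is an absolute constant $C$ with the following property. For all $m_*,\Delta,\epsilon$ there are $L\le D+12$ perceptrons of the form (1) whose network satisfies (2) for all pure and mixed $\rho$ and every*

$$W\ge\Delta^{-2}\epsilon^{-1}\left[\log_2\frac1{\Delta\epsilon}\right]^C.$$

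The mechanism is the response of a driven, damped qubit. For a drive $\Omega$, measured in units of the decay rate, its stationary Bloch components are

$$x_0(\Omega)=\frac{2\Omega}{1+2\Omega^2},\qquad z_0(\Omega)=\frac1{1+2\Omega^2}.\tag{3}$$

The function $x_0$ preserves the sign and maps weak and strong drives to the same output. With a suitable gain, one layer replaces the ratio $R$ between the largest and smallest possible signal by about $\sqrt R$. This is the scaled Newton iteration for the sign function, known from numerical analysis and from classical rational neural networks [12,13].

The difficulty is that a layer emits a noisy, correlated stream rather than a number. We show that it suffices to make the next carry longer lived by a factor of order $R$. These factors multiply to $\Delta^{-1}\Delta^{-1/2}\cdots\le\Delta^{-2}$, which is the statistical limit. Further layers then square the error, each at a constant cost in lifetime.

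Classes that are not linearly separable obey the same scaling.

**Theorem 2.** *Fix $-\frac12<m_1<\dots<m_d<\frac12$. Theorem 1 remains true for the label $\mathrm{sgn}\prod_i(m-m_i)$ and all inputs at distance at least $\Delta$ from every $m_i$, with the constants $12$ and $C$ replaced by constants depending only on the $m_i$.*

For the converse we allow arbitrary two-qubit channels as perceptrons. In (a)–(c) they may also depend on $W$.

**Theorem 3.** *Let $m_*=0$. Parts (a), (b) and (d) refer to the pure inputs $\cos\frac\theta2|0\rangle+\sin\frac\theta2|1\rangle$, $0\le\theta\le\pi$, of Ref. [2].*

*(a) At any width, (2) requires $2\pi^2(4^L+L)\ge\ln\frac1{2\Delta}\,\ln\frac1\epsilon$. In particular, $L\ge D/2-4$.*

*(b) It also requires $W\ge\big(\lfloor1/(16\Delta^2)\rfloor-L\big)/(4\epsilon)$.*

*(c) If the perceptrons are classical stochastic maps on two bits, then (2) for diagonal inputs requires $2^L+L\ge\ln(1/\epsilon)/(10\Delta)$ at any width.*

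*(d) For fixed perceptrons and fixed $L$, the limit of $m_{\rm out}$ as $W\to\infty$ cannot take two different constant values on two intervals of $m$.*

The optimal depth is thus $\Theta(D)$. Theorem 1 covers diagonal inputs, so (c) gives an unconditional exponential separation in the number of layers, on classical data. Part (d) limits the sharpening with $W$ anticipated in Ref. [2]: at fixed depth, width alone cannot remove the unclassified background.

**Training protocol.—** In Theorem 1 the threshold enters only through one parameter of the first perceptron. Suppose that labeled examples lie at distance at least $2\Delta$ from an unknown threshold $\bar m$. If an example above $\bar m$ is reproduced with error exceeding $\epsilon$, then its magnetization is below $m_*+\Delta$, so $m_*>\bar m+\Delta$. An error on the other class implies $m_*<\bar m-\Delta$. Bisection on $m_*$, using the output magnetizations, therefore reaches a mean squared loss of at most $\epsilon^2$ within $\lceil\log_2(1/\Delta)\rceil$ rounds.

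**Summary and outlook.—** Locally connected quantum neural networks can classify arbitrarily sharply, with doubly logarithmic depth and nearly optimal width. The long-lived degrees of freedom responsible are the carries, whose lifetimes grow from layer to layer.

Here $L$ counts layers, as in Ref. [2]. Each layer is a sequential sweep, so the circuit depth is $W+O(L)$, while qubit reuse reduces the hardware to $L+O(1)$ qubits. Our gates are noiseless, and the constant $C$ is large and not optimized. It remains open whether one perceptron shared by all layers can attain the same scaling, and whether the factor of two in depth can be closed.

# SUPPLEMENTAL MATERIAL

We first describe the network as an automaton and analyze a single driven layer. We then prove the three theorems. The symbol $\|\cdot\|$ denotes the trace norm on Hermitian operators and the norm it induces on maps. A *click* is the outcome $1$ of a measurement in the computational basis.

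## I. Perceptrons and output channel

Write $U=e^{-i\delta tH}$ and take a polar decomposition $J=V|J|$. The gate (1) has the Kraus operators $\cos(\sqrt{\delta t}|J|)U$ and $-iV\sin(\sqrt{\delta t}|J|)U$.

Conversely, let $K_0,K_1$ be any Kraus pair on two qubits. Polar decomposition gives $K_0=PU$ with $0\le P\le1$, and $K_1U^\dagger=-iV\sqrt{1-P^2}$, with $U,V$ unitary. The choice $\sqrt{\delta t}J=V\arccos P$ realizes this pair. In particular, a layer can apply any single-qubit channel with two Kraus operators to each outgoing qubit.

In Ref. [2] the gates act in the order $k=W,\dots,2$, and site $1$ receives an additional single-site gate. Label the sites by $t=W+1-k$. In each layer, input $1$ is the initial carry, and step $t$ turns the carry and input $t+1$ into output $t$ and a new carry. Output $t$ of the whole network therefore depends only on inputs $1,\dots,t+L$.

The outputs with $t\le W-L-1$ are unaffected by the boundary gates and agree with those produced by an unending input stream. We call them *regular*.

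Gates on disjoint qubits may be reordered. After a start-up that consumes $M$ inputs, the first $M$ layers therefore form a single automaton whose memory consists of their carries. In each step it reads one fresh copy of $\rho$ and emits one qubit.

## II. Driven layers

A *source* consists of a finite-dimensional memory, completely positive maps $\mathcal I_0,\mathcal I_1$ describing the emission of a bit $b$, and real values $\xi_0,\xi_1$. The map $\mathcal T=\mathcal I_0+\mathcal I_1$ preserves the trace, and we set $\mathcal S=\xi_0\mathcal I_0+\xi_1\mathcal I_1$. The source has *time scale* $T\in\mathbb N$ if

$$\|\mathcal T^TY\|\le\tfrac12\|Y\|\ \text{ for traceless }Y,\qquad\|\mathcal S\|\le2,\qquad\xi_b^2\le T.\tag{S1}$$

It then has a unique stationary state $\mu$, and its *signal* is $u=\mathrm{Tr}\,\mathcal S\mu$. We will use that $\sum_b\|\mathcal I_bY\|\le\|Y\|$, which follows by splitting $Y$ into its positive and negative parts.

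A *driven layer* has a gain $g\ge1$ and a decay probability $\gamma$. Each step consists of three operations.

1. Measure and discard the incoming qubit, obtaining $b$.
2. Apply $e^{-i\varphi_b\sigma^y/2}$ to the carry, where $\varphi_b=\arcsin(g\gamma\xi_b)$.
3. Let the carry decay into the outgoing qubit through the isometry $M_0\otimes|0\rangle+M_1\otimes|1\rangle$, where $M_0=\mathrm{diag}(1,\sqrt{1-\gamma})$ and $M_1=\sqrt\gamma\,|0\rangle\langle1|$.

A *dispersive* layer then applies a Hadamard gate to the outgoing qubit, whereas an *absorptive* layer does not. In both cases there are two Kraus operators, labeled by $b$, so the layer has the form (1).

We assume that $1/\gamma$ is an integer and that

$$\alpha:=g^2\gamma T\le\tfrac12.$$

This ensures $|g\gamma\xi_b|\le1$ and $1/\gamma\ge2T$.

**Lemma 1.** *The joint channel of memory and carry satisfies the first condition in (S1) with $T'=6/\gamma$.*

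*Proof.* Let $Y$ be traceless. Write its image after $2T$ steps as $\frac12\big(Y_0\otimes1+\sum_{a=x,y,z}Y_a\otimes\sigma^a\big)$. Then $\|Y_a\|\le\|Y\|$. The memory evolves autonomously, so $\|Y_0\|\le\|Y\|/4$.

A further $5/\gamma$ steps apply $\sum_{\mathbf b}\mathcal I_{\mathbf b}\otimes\Lambda_{\mathbf b}$, where $\mathbf b$ runs over the emitted strings and $\Lambda_{\mathbf b}$ is a composition of rotations and amplitude dampings. Each damping contracts Bloch-vector differences by at least the factor $\sqrt{1-\gamma}$. Hence $\|\Lambda_{\mathbf b}\sigma^a\|\le2e^{-5/2}\le1/6$, and each of the three Pauli terms ends with norm at most $\|Y\|/12$. The total is at most $\|Y\|/2$, and $2T+5/\gamma\le6/\gamma$. ∎

The next estimate is accurate relative to the small value of $x_0$ at both weak and strong drive. This is what yields the optimal width.

**Lemma 2.** *Let $\Omega=gu$, and let $x,z$ be the stationary Bloch components of the carry between operations 2 and 3. For $\alpha$ below an absolute constant,*

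$$x=x_0(\Omega)+O\!\left(\alpha\,\frac{|\Omega|+1/g}{1+2\Omega^2}\right),\qquad z=z_0(\Omega)+O(\alpha),$$

*where the implied constants are absolute.*

*Proof.* Let $\omega$ be the joint stationary state at this point of the step. Define the memory operators $X=\mathrm{Tr}_{\rm carry}(\omega\sigma^x)$ and $Z=\mathrm{Tr}_{\rm carry}(\omega\sigma^z)$. Put

$$\beta=\sqrt{1-\gamma},\qquad\tilde Z=\beta^2Z+\gamma\mu,\qquad\mathcal E=\sum_b(1-\cos\varphi_b)\mathcal I_b,\qquad\eta=g\gamma T=\alpha/g.$$

The operators $X,Z,\tilde Z$ have norm at most $1$. Since $1-\cos\varphi_b\le\sin^2\varphi_b$, we have $\|\mathcal E\|\le g^2\gamma^2T=\alpha\gamma$. Damping followed by rotation gives the exact stationarity equations

$$X=\beta(\mathcal T-\mathcal E)X+g\gamma\,\mathcal S\tilde Z,\qquad Z=(\mathcal T-\mathcal E)\tilde Z-\beta g\gamma\,\mathcal SX.\tag{S2}$$

The projection $QY=Y-\mu\,\mathrm{Tr}\,Y$ has norm at most $2$, commutes with $\mathcal T$, and satisfies $Q\tilde Z=\beta^2QZ$. On traceless operators, (S1) bounds the norms of $(1-\beta\mathcal T)^{-1}$ and $(1-\beta^2\mathcal T)^{-1}$ by $2T$. Applying $Q$ to (S2) and using $\alpha\gamma T=\eta^2$ gives

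$$\|QX\|\le4T(\alpha\gamma+2g\gamma)\le12\eta,$$

$$\|QZ\|\le4T\big(\alpha\gamma+2g\gamma\|X\|\big)\le8\eta|x|+100\eta^2.$$

In the second line we used $\|X\|\le|x|+12\eta$.

Now take traces in (S2) and divide by $\gamma$. With $\tilde z=\beta^2z+\gamma$,

$$\frac{x}{1+\beta}=\Omega\tilde z+g\,\mathrm{Tr}\,\mathcal SQ\tilde Z-\frac\beta\gamma\,\mathrm{Tr}\,\mathcal EX,$$

$$z-1=-\beta\Omega x-\beta g\,\mathrm{Tr}\,\mathcal SQX-\frac1\gamma\,\mathrm{Tr}\,\mathcal E\tilde Z.$$

Insert the bounds above, together with $g\eta=\alpha$, $\gamma\le\alpha$, $|\Omega|\gamma\le2\eta$ and $|\tilde z-z|\le2\gamma$. This gives

$$x/2=\Omega z+e_1,\qquad z=1-\Omega x+e_2,$$

with $e_1=O(\alpha|x|+\alpha/g)$ and $e_2=O(\alpha)$. Solving,

$$x=\frac{2(\Omega+\Omega e_2+e_1)}{1+2\Omega^2},\qquad z=\frac{1+e_2-2\Omega e_1}{1+2\Omega^2}.$$

For small $\alpha$ the first equation implies $|x|=O(|\Omega|+1/g)$, and hence $e_1=O(\alpha(|\Omega|+1/g))$. This proves the estimate for $x$. The estimate for $z$ follows from $e_1=O(\alpha)$. ∎

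For a dispersive layer, assign the values $\xi'_b=(-1)^b/\sqrt{2\gamma}$ to the output bits. The new signal map is a channel followed by

$$Y\mapsto\frac{M_0YM_1^\dagger+M_1YM_0^\dagger}{\sqrt{2\gamma}}.$$

Its norm is at most $\sqrt2$, and the new signal is $u'=x/\sqrt2$. By Lemma 1 we obtain a source with time scale $6/\gamma$. Conditions (S1) also hold if both values $\xi'_b$ are shifted by $-1/2$.

## III. Construction of the classifier

Set $\kappa=1/32$. By Lemma 2 we can fix an absolute constant $\alpha_0\le1/2$ such that $\alpha\le\alpha_0$ implies

$$|z-z_0|\le\tfrac1{128},\qquad\text{and}\qquad e^{-\kappa}\le x/x_0\le e^{\kappa}\ \text{ whenever }g|\Omega|\ge\tfrac12.\tag{S3}$$

In every driven layer we choose $1/\gamma=\lceil g^2/\alpha_0\rceil T$. Then $T'\le12g^2T/\alpha_0$.

### A. Amplifying the margin

The measured input is a source with trivial memory and $T=1$. With $\xi_b=\frac12-m_*-b$, its signal is $u=m-m_*$.

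Suppose that, for all admissible inputs, $u$ has the sign of $m-m_*$ and

$$h/R\le|u|\le h,\qquad\text{where }\tfrac12\le h\le1,\quad h^2\le R/2.$$

Initially this holds with $h=1$ and $R=1/\Delta$. Add a dispersive layer with gain $g=\sqrt{R/2}/h$, so that $1\le g^2\le2R$. Then $g|\Omega|\ge1/(2h)\ge1/2$, and $y=\sqrt2|\Omega|$ lies in $[R^{-1/2},R^{1/2}]$. Therefore

$$\frac{|x_0|}{\sqrt2}=\frac y{1+y^2}\in\Big[\frac1{2\sqrt R},\frac12\Big].$$

By (S3), the hypothesis is reproduced with $h'=e^\kappa/2$ and $R'=e^{2\kappa}\sqrt R$.

After $j$ layers, $\ln R_j\le2^{-j}\ln(1/\Delta)+4\kappa$. Take

$$n=\lceil\log_2(32\ln(1/\Delta))\rceil$$

layers. Then $\ln R_n\le5\kappa$, which gives $\big||u|-\frac12\big|\le\frac1{16}$. The time scale satisfies

$$T_n\le\prod_{j<n}\frac{24R_j}{\alpha_0}\le\Big(\frac{24e^{4\kappa}}{\alpha_0}\Big)^n\Delta^{-2}.\tag{S4}$$

### B. Converting the sign into clicks

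Shift the values $\xi_b$ by $-1/2$ and add an absorptive layer with $g=1$. Its stationary click probability is $\gamma p_e$, where $p_e=(1-z)/2$ is within $1/256$ of $\Omega^2/(1+2\Omega^2)$. There are two cases:

- If $m>m_*$, then $|\Omega|\le1/16$ and $p_e\le1/128$. We call this case *dark*.
- If $m<m_*$, then $|\Omega|\ge15/16$ and $p_e\ge1/4$. We call this case *bright*.

Next add a layer of single-site amplitude damping that keeps each click with probability $1/1536$. Call the result stream $0$, with bits $b_t^{(0)}$, and put $q=\gamma/1536$.

From every memory state, the click probability in one step is at most $q$. By Lemma 1, for every initial memory state,

$$\sum_{t\ge1}\big|\mathbb E\,b_t^{(0)}-qp_e\big|\le q\sum_{t\ge0}2^{-\lfloor t\gamma/6\rfloor}=\frac{12q}\gamma=\frac1{128}.\tag{S5}$$

In the bright case, let $N$ be the number of clicks in $1/q$ steps. Equation (S5) gives $\mathbb EN\ge1/5$. Conditioning on the first click gives $\mathbb EN\le2\Pr(N\ge1)$. Each such window therefore contains a click with conditional probability at least $1/10$. From any state, the mean waiting time for a click is at most $\tau_0=10/q$.

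In the dark case, (S5) gives, for non-negative, non-increasing weights $w_t$,

$$\mathbb E\sum_tw_tb_t^{(0)}\le\frac1{128}\Big(w_1+q\sum_tw_t\Big).\tag{S6}$$

### C. Suppressing the error

We use two more perceptrons, written as maps from $|\text{carry},\text{input}\rangle$ to $|\text{output},\text{carry}\rangle$.

The *counter* has the Kraus operators

$$K_0=|00\rangle\langle00|+\sqrt{1-\lambda}\,|01\rangle\langle10|+|10\rangle\langle11|,\qquad K_1=|01\rangle\langle01|+\sqrt\lambda\,|00\rangle\langle10|.$$

A click arms an empty counter. A second click empties it and produces an output click. In a step without a click, an armed counter leaks to the empty state with probability $\lambda$.

The *latch* has the Kraus operators

$$K_0=|00\rangle\langle00|+|01\rangle\langle01|+\sqrt\lambda\,|10\rangle\langle10|+|11\rangle\langle11|,\qquad K_1=\sqrt{1-\lambda}\,|11\rangle\langle10|.$$

It outputs its carry, is set to $1$ by a click, and otherwise leaks to $0$ with probability $\lambda$.

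These Kraus operators, like those of amplitude damping, send distinct basis states to multiples of distinct basis states. Coherences therefore do not affect the final populations, and we may treat these layers as classical Markov chains.

We analyze counters and latch as if they started with carry $0$. In the network, the initial carry is instead the first input. This is the same as starting at $0$, reading that input, and deleting the first output, which is a zero. The actual output stream is thus the analyzed one with one leading zero deleted per layer.

Set $\tau_j=3^j\tau_0$. Feed stream $j$ into a counter with $\lambda_j=1/(2\tau_j)$ to obtain stream $j+1$.

*Bright case.* We claim that, from any state, the mean waiting time for a click of stream $j$ is at most $\tau_j$. Assume this for $j$. After one input click, the next counter has either fired or is armed. If it is armed, it leaks before the following input click with conditional probability at most $\lambda_j\tau_j=1/2$. In that event the click arms it again, and otherwise it fires.

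The mean number of input clicks needed is therefore at most $3$. Each is awaited for a conditional mean time of at most $\tau_j$, and whether it is needed is determined by the past. Summing proves the claim for $j+1$.

*Dark case.* For weights as in (S6), let $N_j(w)$ be the supremum of $\mathbb E\sum_tw_tb_t^{(j)}$ over initial memory states, with all counters empty.

A click of stream $j+1$ at time $t'$ requires clicks of stream $j$ at $t'$ and at some $t<t'$, with no leak in between. Immediately after a click of stream $j$, the first $j$ counters are empty. Conditioning on the click at $t$ and using $w_{t'}\le w_t$ gives

$$N_{j+1}(w)\le N_j(w)\,N_j(w^{(j)}),\qquad w_t^{(j)}=(1-\lambda_j)^{t-1}.$$

By (S6), $N_0(w^{(j)})\le(1+20\cdot3^j)/128\le3^j/6$. Induction gives $N_j(w)\le f_jN_0(w)$, where $f_0=1$ and $f_{j+1}=3^jf_j^2/6$. The quantity $3^jf_j/2$ is squared at each step, so

$$f_j=2\cdot3^{-j}\,2^{-2^j}.$$

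We use $r=\lceil\log_2(3\log_2(1/\epsilon))\rceil$ counters, so that $f_r\le2\cdot3^{-r}\epsilon^3$.

### D. Readout

The last layer is a latch with $\lambda=\epsilon/(4\tau_r)$. Let $W\ge4\tau_r/\epsilon$, and consider its first $W$ outputs.

In the bright case the correct label is $1$. A run of zeros begins only at the start or after a leak, and its mean length is at most $\tau_r$. The expected number of zeros is at most $\tau_r(1+\lambda W)\le\epsilon W/2$.

In the dark case the correct label is $0$. By (S6), the expected number of input clicks is at most $f_r(1+qW)/128\le f_rqW/64$. Each click accounts for at most $1/\lambda=40\cdot3^r/(q\epsilon)$ ones on average. The expected number of ones is at most $\frac54\epsilon^2W\le\epsilon W/2$.

These $W$ outputs include all regular outputs of the actual network. The time scale grows geometrically with each driven layer and each counter, so $L+1\le2\tau_r$. The $L+1$ irregular outputs therefore add at most $\epsilon W/2$ errors. This proves (2).

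The depth is

$$L=n+r+3\le D+\log_2(32\ln2)+\log_23+5<D+12.$$

The required width is $4\tau_r/\epsilon=O(3^rT_n/\epsilon)$. By (S4) and the choices of $n$ and $r$, it has the form stated in Theorem 1. ∎

## IV. Several thresholds

Section III uses the input only through the source that it defines. It therefore suffices to build, with a fixed number of layers, a source whose signal has the sign of $\Pi(m)=\prod_i(m-m_i)$ and satisfies $c|\Pi(m)|\le|u|\le1$ for some $c>0$.

The first layer measures each qubit and prepares the pure state with Bloch vector $(1,0,\pm1)/\sqrt2$. This gives a product state with Bloch vector $(x,0,z)$, where $x=1/\sqrt2$ and $z=\sqrt2m$.

Consider the Onsager operators [14]

$$A_0=\sum_t\sigma_t^z,\qquad A_j=\sum_t\sigma_t^x\sigma_{t+1}^z\cdots\sigma_{t+j-1}^z\sigma_{t+j}^x\quad(j\ge1).$$

The unitaries $e^{-i\theta A_0}$ and $e^{-i\theta A_1}$ are single layers. In the bulk, conjugation by $e^{i\pi A_0/4}$ turns the ends of each string into $\sigma^y$. Conjugation by $e^{i\pi A_1/4}$ then extends the string by one site at each end. Together they map $A_j$ to $\pm A_{j+2}$. Hence $e^{-i\theta A_j}$ takes $O(j+1)$ nearest-neighbor layers.

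Apply $\prod_{j=0}^de^{-i\theta_jA_j}$, and let $u(m;\boldsymbol\theta)$ be the bulk expectation of $\sigma^y$. This function is smooth and vanishes at $\boldsymbol\theta=0$. Its derivatives there are

$$\partial_{\theta_j}u=\langle i[A_j,\sigma_t^y]\rangle=\begin{cases}2x,&j=0,\\-4xz^j+2(j-1)x^3z^{j-2},&j\ge1.\end{cases}$$

The $j$th derivative has degree exactly $j$ in $m$, so they form a basis of the polynomials of degree at most $d$.

We now use the inverse function theorem, as Ref. [7] does for a single probe qubit. Choose one further point $m_0$. The map $\boldsymbol\theta\mapsto(u(m_i;\boldsymbol\theta))_{i=0}^d$ has an invertible Jacobian at $0$. For small $a>0$ we can therefore solve

$$u(m_i;\boldsymbol\theta)=a\,\Pi(m_i),\qquad i=0,\dots,d,$$

with $\boldsymbol\theta=O(a)$. As $a\to0$, $u/a$ converges to $\Pi$ in $C^1[-\frac12,\frac12]$. Since $u$ vanishes exactly at the simple zeros of $\Pi$, the ratio $u/(a\Pi)$ tends uniformly to $1$. Fix $a$ so that this ratio is at least $1/2$.

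A final single-site rotation makes the next measurement one of $\sigma^y$, with values $\xi_b=\pm1$. Within each unitary layer the gates commute, so an observable spreads by at most one site in each direction per layer. The carries therefore forget their initial state after a number of steps depending only on $d$, and (S1) holds with such a $T$.

On admissible inputs $|u|\ge c'\Delta$, where $c'>0$ depends only on the thresholds. Section III, with $\Delta$ replaced by $\min(1,c')\Delta$, now proves Theorem 2. ∎

## V. Lower bounds

### A. A rational approximation to the classifier

Let $P_t$ be the probability that output $t$ equals $0$ for an unending input stream. By Sec. I,

$$P_t=\mathrm{Tr}\big[E_\rho\,\mathcal T_\rho^{\,t-1}\omega_\rho\big].$$

The effect $E_\rho$ and the channel $\mathcal T_\rho$ on the $L$ carries are linear in $\rho$. The start-up state $\omega_\rho$ has degree $L$ in $\rho$. For $0<\nu\le1$, define

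$$F=\nu\sum_{t\ge1}(1-\nu)^{t-1}P_t=\nu\,\mathrm{Tr}\big[E_\rho\,(1-(1-\nu)\mathcal T_\rho)^{-1}\omega_\rho\big].\tag{S7}$$

By Cramer's rule, $F$ is a ratio of polynomials of degree at most $4^L+L$ in the entries of $\rho$. This is the rationality argument of Ref. [9]. The discounting lets us apply it at finite width.

Suppose (2) holds and $W\ge2L+2$. There are $W'=W-L-1\ge W/2$ regular outputs, and their error probabilities sum to at most $\epsilon W$. Choose $\nu=\min\{1,\ln(1/\epsilon)/W'\}$. Then $F$ differs from its ideal value, $1$ for $m\ge\Delta$ and $0$ for $m\le-\Delta$, by at most

$$\nu\epsilon W+(1-\nu)^{W'}\le\epsilon\big(2\ln(1/\epsilon)+1\big)\le\sqrt\epsilon/2.$$

If $W\le2L+1$, take $F=\frac12+m_{\rm out}$ instead. This is a polynomial of degree at most $W\le2^L+L$, and it obeys the same error bound.

In both cases the odds $\Phi=F/(1-F)$ satisfy

$$\Phi\ge\epsilon^{-1/2}\ \text{ for }m\ge\Delta,\qquad\Phi\le\epsilon^{1/2}\ \text{ for }m\le-\Delta.\tag{S8}$$

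### B. Proof of Theorem 3

**(a)** Parametrize the pure inputs by the Bloch vectors $(1-s^2,0,2s)/(1+s^2)$, with $|s|\le1$. For $s\in[2\Delta,1]$ we have $m\ge s/2\ge\Delta$, and $s\to-s$ reverses the sign of $m$. As a rational function of $s$, $\Phi$ has at most $4(4^L+L)$ linear factors in its numerator and denominator together.

Following Newman [15], we use that for every $\zeta\in\mathbb C$,

$$\int_0^\infty\left|\,\ln\left|\frac{s-\zeta}{s+\zeta}\right|\,\right|\frac{ds}s\le\frac{\pi^2}2.$$

Indeed, at fixed $|\zeta|>0$ the integrand is largest for real $\zeta$, and then the integral equals $\pi^2/2$. Summing over the linear factors and using (S8),

$$\ln\frac1\epsilon\,\ln\frac1{2\Delta}\le\int_{2\Delta}^1\ln\left|\frac{\Phi(s)}{\Phi(-s)}\right|\frac{ds}s\le2\pi^2(4^L+L).$$

Finally, $4^L+L\le\frac54\,4^L$ and $\ln\frac1{2\Delta}\ge\frac12\ln\frac1\Delta$ give $L\ge D/2-4$.

**(b)** The pure states with $m=\pm\Delta$ have squared overlap $1-4\Delta^2$. For $n_0=\lfloor1/(16\Delta^2)\rfloor$ copies, their trace distance is at most $2\Delta\sqrt{n_0}\le1/2$.

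An output with $t\le n_0-L$ depends on at most $n_0$ inputs. Its error probabilities on the two states therefore sum to at least $1/2$, and so

$$2\epsilon W\ge\tfrac12\min\{W,n_0-L\}.$$

Since $\epsilon<1/4$, the minimum cannot be $W$, and the claim follows.

**(c)** We adapt the Hellman–Cover bound [8] to finite width. Let $p=\frac12-m$. Now $\mathcal T_\rho$ is a stochastic matrix on $2^L$ states. The entries of $\mathcal T_\rho$, $E_\rho$, $1-E_\rho$ and $\omega_\rho$ are polynomials in $p$ and $1-p$ with non-negative coefficients.

The matrix-forest theorem [16] implies that, for $c\ge0$, the cofactors of $1+c(1-\mathcal T_\rho)$ are polynomials in the off-diagonal entries of $\mathcal T_\rho$, with non-negative coefficients and degree at most $2^L-1$.

Apply this to (S7) with $c=(1-\nu)/\nu$. The determinant cancels in $\Phi$, which becomes a ratio of polynomials in $p$ and $1-p$ with non-negative coefficients and degree at most $2^L+L$. The same is true directly when $W\le2L+1$.

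Passing from $m=-\Delta$ to $m=\Delta$ changes $p$ and $1-p$ by the factors $\varrho^{\mp1}$, where $\varrho=(1+2\Delta)/(1-2\Delta)\le e^{5\Delta}$. Hence (S8) implies

$$1/\epsilon\le\varrho^{\,2(2^L+L)}\le e^{10\Delta(2^L+L)}.$$

**(d)** Up to $O(L/W)$, the quantity $\frac12+m_{\rm out}$ is the average of $P_1,\dots,P_W$. This average converges because $\mathcal T_\rho$ is a channel. Its limit equals the limit of (S7) as $\nu\to0$.

Write (S7) as a ratio of polynomials in $\nu$ and $s$, and cancel common powers of $\nu$. Since $F$ is bounded, the denominator does not vanish identically at $\nu=0$. The limit is therefore a rational function of $s$, apart from finitely many points. A rational function that is constant on one interval is constant everywhere, which excludes two different plateaus. ∎
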